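\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Spencer operators and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crainic, Salazar and Struchiner proved that, on a source-simply connected Lie groupoid, multiplicative forms with coefficients in a representation correspond bijectively to Spencer operators on the Lie algebroid. We give an elementary proof. A Spencer operator prescribes the contractions and Lie derivatives of a form along the source fibers, and its axioms are the compatibility conditions of this linear system. The system is solved by the Poincar\'e lemma for $1$-forms, and a uniqueness argument shows that the solution is multiplicative. No auxiliary groupoid, Lie's second theorem or van Est theorem is needed.
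\end{abstract}

\tableofcontents

\section{Introduction and main result}

The symplectic form of a symplectic groupoid and the Cartan form of a jet groupoid are both compatible with a groupoid multiplication. The main theorem of Crainic, Salazar and Struchiner \cite[Theorem 1]{CSS} describes all such multiplicative forms $\theta$, of any degree and with coefficients in any representation, by infinitesimal data $(D,l)$ called Spencer operators. The substantial part is to construct $\theta$ from $(D,l)$. In this paper we do so by solving, on the groupoid itself, the equations
\[
i_{\al}\theta=t^*l(\al),\qquad \Lie_{\al}\theta=t^*D(\al),\qquad u^*\theta=0 .
\]
Here $i_\al$ and $\Lie_\al$ are the contraction and the Lie derivative along a right invariant vector field, $t$ is the target map and $u$ is the unit map.

The theorem is restated as Theorem \ref{main} in Section \ref{sec:definitions}. Its proof, in Section \ref{sec:proof}, has three steps:
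\begin{itemize}
\item Proposition \ref{prop:system}: if the source fibers are connected, the equations characterize multiplicative forms and have at most one solution.
\item Proposition \ref{prop:local}: the first two equations can be solved locally. Each of the four axioms of a Spencer operator is used once.
\item Proposition \ref{prop:global}: if the source fibers are simply connected, the local solutions can be glued.
\end{itemize}
The tools are Cartan calculus, the Poincar\'e lemma for $1$-forms on $\Rr^r$, and the triviality of coverings of a simply connected manifold. The groupoid need not be Hausdorff.

\medskip

Let us compare this with earlier proofs. For trivial coefficients the result is due to \cite{BCWZ} (closed $2$-forms) and \cite{AC,BC}; see \cite{FZ} for a route through local groupoids. With coefficients, the proofs known to us turn $\theta$ into a cocycle on a larger groupoid. In \cite{CSS} this is the jet groupoid $J^1\G$. One has to single out the cocycles that come from forms, pass to the source-simply connected cover, apply Lie's second theorem, and carry the extra conditions through each stage. The other method goes back to Bursztyn and Cabrera \cite{BC}. It is used by Cabrera and Drummond \cite{CD}, by Drummond and Egea \cite{DE} and, for local groupoids, by Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS}. It treats $\theta$ as a function on the groupoid $T\G\oplus\dots\oplus T\G\oplus t^*E^*$. There the work lies in identifying the Lie algebroid of this groupoid, matching its cocycle equation with the Spencer axioms, and checking that the integrated function is multilinear and skew-symmetric. That method also gives more general results, which we do not address. For the theorem at hand, none of these translations is necessary: below, the unknown is a form on $\G$ throughout.

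Several ingredients come from earlier work. The closest is that of Bursztyn and Drummond \cite[Section 3.3]{BD}, who showed for trivial coefficients that the equations above characterize multiplicative forms. They obtain solutions by the second method just described. Criteria of this kind go back to Lu and Weinstein \cite{LW}, and $D$ and $l$ are written as a Lie derivative and a contraction in \cite{CSS,DE}. In degree $0$, our construction is the familiar integration of an algebroid cocycle along source fibers \cite{WX}. Fiberwise de Rham theory also underlies the van Est arguments of \cite{Cr,AC,LM}, and Lemma \ref{lemma:koszul} is the usual Koszul homotopy. The contribution here is the direct solution of the equations, in all degrees and with coefficients, and the short complete proof that results.

\section{Basic definitions and statement of the theorem}\label{sec:definitions}

\subsection{Multiplicative forms}

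We follow the conventions of \cite{CSS}. Let $\G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and unit map $u(x)=1_x$. As usual, $M$ and the $s$-fibers are Hausdorff, while $\G$ need not be. We write
\[
m,\pr_1,\pr_2:\ \G_2=\{(g,h): s(g)=t(h)\}\longrightarrow\G
\]
for the multiplication and the projections. We call $\G$ \emph{$s$-connected} if its $s$-fibers are connected, and \emph{$s$-simply connected} if they are also simply connected.

Let $E\to M$ be a representation of $\G$, so that an arrow $g$ acts as a linear isomorphism $E_{s(g)}\to E_{t(g)}$. Fix an integer $k\geq0$. Forms of negative degree are zero.

\begin{definition}
A form $\theta\in\Omega^k(\G,t^*E)$ is \textbf{multiplicative} if the form
\[
(\delta\theta)_{(g,h)}:=(m^*\theta)_{(g,h)}-(\pr_1^*\theta)_{(g,h)}-g\cdot(\pr_2^*\theta)_{(g,h)}
\]
vanishes on $\G_2$.
\end{definition}

\subsection{Spencer operators}

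Let $A=\ker(\d s)|_M$ be the Lie algebroid of $\G$, with anchor $\rho=\d t|_A$. A section $\al\in\Gamma(A)$ extends to a right invariant vector field $\al^r$, which is $t$-related to $\rho(\al)$, and $[\al,\be]^r=[\al^r,\be^r]$. For each $g$, the map $\al_{t(g)}\mapsto\al^r_g$ is an isomorphism $A_{t(g)}\to\ker(\d s)_g$. Let $\eps\mapsto\phi^\eps_\al(x)$ be the integral curve of $\al^r$ starting at $1_x$.

The action of $\G$ on $E$ differentiates to the flat $A$-connection
\[
(\nabla_\al e)(x)=\frac{\d}{\d\eps}\Big|_{\eps=0}\phi^\eps_\al(x)^{-1}\cdot e\big(t(\phi^\eps_\al(x))\big),\qquad e\in\Gamma(E).
\]
On $E$-valued forms on $M$ we put $\Lie_\al(\omega\otimes e)=\Lie_{\rho(\al)}\omega\otimes e+\omega\otimes\nabla_\al e$.

\begin{definition}
An \textbf{$E$-valued $k$-Spencer operator} on $A$ consists of a linear map $D:\Gamma(A)\to\Omega^k(M,E)$ and a vector bundle map $l:A\to\wedge^{k-1}T^*M\otimes E$ such that, for all $\al,\be\in\Gamma(A)$ and $f\in C^\infty(M)$,
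\begin{align}
D(f\al)&=fD(\al)+\d f\wedge l(\al),\tag{S1}\label{S1}\\
D([\al,\be])&=\Lie_\al D(\be)-\Lie_\be D(\al),\tag{S2}\label{S2}\\
l([\al,\be])&=\Lie_\al l(\be)-i_{\rho(\be)}D(\al),\tag{S3}\label{S3}\\
i_{\rho(\al)}l(\be)&=-i_{\rho(\be)}l(\al).\tag{S4}\label{S4}
\end{align}
\end{definition}

\subsection{Integrability (Theorem \ref{main})}

On $t^*E$-valued forms on $\G$ we put $i_\al=i_{\al^r}$ and
\[
\Lie_\al(\omega\otimes t^*e)=\Lie_{\al^r}\omega\otimes t^*e+\omega\otimes t^*\nabla_\al e .
\]

\begin{maintheorem}[Crainic--Salazar--Struchiner]\label{main}
For every multiplicative form $\theta\in\Omega^k(\G,t^*E)$, the formulas
\begin{equation}\label{eq:Dl}
D_\theta(\al)_x=\frac{\d}{\d\eps}\Big|_{\eps=0}\phi^\eps_\al(x)^{-1}\cdot\big((\phi^\eps_\al)^*\theta\big)_x,
\qquad l_\theta(\al)=u^*(i_\al\theta)
\end{equation}
define an $E$-valued $k$-Spencer operator on $A$. If $\G$ is $s$-simply connected, then $\theta\mapsto(D_\theta,l_\theta)$ is a bijection from multiplicative $E$-valued $k$-forms to $E$-valued $k$-Spencer operators.
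\end{maintheorem}

The proof will show that the form corresponding to $(D,l)$ is the unique solution of the system
\begin{equation}\label{eq:system}
i_\al\theta=t^*l(\al),\qquad \Lie_\al\theta=t^*D(\al)\qquad\text{for all }\al\in\Gamma(A)
\end{equation}
with the initial condition $u^*\theta=0$.

\section{Examples}

The following examples illustrate \eqref{eq:system}. They are not used in the proof.

\begin{example}[Forms on the base]
A form $\omega\in\Omega^k(M,E)$ gives the Spencer operator $D(\al)=\Lie_\al\omega$, $l(\al)=i_{\rho(\al)}\omega$. Here $t^*\omega$ solves \eqref{eq:system}, and $g\cdot s^*\omega$ solves the homogeneous system. The solution that vanishes under $u^*$ is their difference $t^*\omega-g\cdot s^*\omega$.
\end{example}

\begin{example}[Poisson manifolds]
Let $\G$ be an $s$-simply connected groupoid integrating the cotangent algebroid of a Poisson manifold. Take trivial coefficients, $k=2$, $l=\mathrm{Id}$ and $D=\d$. The system reads $i_\al\theta=t^*\al$, $\Lie_\al\theta=t^*\d\al$. By Cartan's formula, $\d\theta$ solves the homogeneous system, and $u^*\d\theta=0$. Uniqueness gives $\d\theta=0$.
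\end{example}

\begin{example}[Monodromy]
Let $\G=M\times\Rr/\mathbb{Z}$ be the trivial bundle of circle groups, with fiber coordinate $y$ and trivial coefficients. For $\eta\in\Omega^k(M)$, take $l=0$ and $D(f\partial_y)=f\eta$. The local solutions are $y\,s^*\eta+s^*\omega$, with $\omega$ a local $k$-form on $M$. A global solution exists only when $\eta=0$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The idea behind the proof}

The first equation in \eqref{eq:system} is algebraic. At an arrow with source $x$, it determines $\theta$ up to an element of $\wedge^kT^*_xM\otimes E_x$. This vector space is the same at all points of $s^{-1}(x)$. So on each $s$-fiber the remaining unknown is an ordinary vector-valued function, and the second equation prescribes its differential. We only have to check that the prescribed $1$-form is closed.

\subsection{Cartan calculus with coefficients}

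We treat $\G_0=M$, $\G_1=\G$ and $\G_2$ together. Let $t:\G_n\to M$ be the identity, the target map and $(g,h)\mapsto t(g)$, respectively. Forms on $\G_n$ take values in $t^*E$, so $k$-forms are sections of
\[
W_n=\wedge^kT^*\G_n\otimes t^*E .
\]
The groupoid acts on $\G_n$ along $t$: an arrow $\gamma$ sends $x$, $g$ and $(g,h)$ to $t(\gamma)$, $\gamma g$ and $(\gamma g,h)$. A section $\al\in\Gamma(A)$ gives the vector fields $\al_0=\rho(\al)$, $\al_1=\al^r$ and $\al_2=(\al^r,0)$. By right invariance, the flow of $\al_n$ is $\Phi^\eps(p)=\gamma_\eps p$, where $\gamma_\eps=\phi^\eps_\al(t(p))$. For a form $\xi$ on an open subset of $\G_n$, set
\begin{equation}\label{eq:Lie}
i_\al\xi=i_{\al_n}\xi,\qquad
(\Lie_\al\xi)_p=\frac{\d}{\d\eps}\Big|_{\eps=0}\gamma_\eps^{-1}\cdot\big((\Phi^\eps)^*\xi\big)_p .
\end{equation}
For a scalar form $\omega$ and $e\in\Gamma(E)$, the product rule gives
\begin{equation}\label{eq:product}
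\Lie_\al(\omega\otimes t^*e)=\Lie_{\al_n}\omega\otimes t^*e+\omega\otimes t^*\nabla_\al e .
\end{equation}
So on $M$ and $\G$ these are the operators of Section \ref{sec:definitions}. Since $\Phi^\eps\circ u=\phi^\eps_\al$, the first formula in \eqref{eq:Dl} says that $D_\theta(\al)=u^*\Lie_\al\theta$. The maps $t:\G\to M$ and $m,\pr_1:\G_2\to\G$ are equivariant, hence
\begin{equation}\label{eq:natural}
t^*,\ m^*\text{ and }\pr_1^*\text{ commute with }i_\al\text{ and }\Lie_\al .
\end{equation}
Finally, by \eqref{eq:product} and because $\nabla$ is a flat $A$-connection, the Cartan identities for scalar forms on $\G$ remain true with coefficients:
\begin{align}
\Lie_{f\al}&=(t^*f)\,\Lie_\al+t^*\d f\wedge i_\al,\tag{C1}\label{C1}\\
\Lie_{[\al,\be]}&=\Lie_\al\Lie_\be-\Lie_\be\Lie_\al,\tag{C2}\label{C2}\\
i_{[\al,\be]}&=\Lie_\al i_\be-i_\be\Lie_\al,\tag{C3}\label{C3}\\
i_\al i_\be&=-i_\be i_\al.\tag{C4}\label{C4}
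\end{align}

Now let $n\in\{1,2\}$. Let $q:\G_n\to\G_{n-1}$ forget the first arrow, and let $j$ be the section of $q$ that inserts a unit. Thus $q=s$ and $j=u$ for $n=1$, while $q=\pr_2$ and $j(h)=(1_{t(h)},h)$ for $n=2$. The fibers of the submersion $q$ are copies of $s$-fibers, and the vector fields $\al_n$ span $\ker(\d q)$.

A section $F$ of $q^*W_{n-1}$ defines a $k$-form $\widehat F$ on $\G_n$ by
\[
\widehat F_p=g\cdot(\d q)_p^*F(p),\qquad g\text{ the first arrow of }p .
\]
On each fiber of $q$, the section $F$ is a function with values in a fixed vector space. Its derivative $\al_n(F)$ along $\al_n$ is therefore defined.

\begin{lemma}\label{lemma:basic}
Let $n\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Over any open subset of $\G_n$, the map $F\mapsto\widehat F$ is a bijection onto the $k$-forms killed by all $i_\al$. Moreover, $\Lie_\al\widehat F=\widehat{\al_n(F)}$.
\item[(b)] If $\G$ is $s$-connected, a $k$-form on $\G_n$ that is killed by all $i_\al$, all $\Lie_\al$ and $j^*$ is zero.
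\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $(\d q)_p^*$ is injective, and its image consists of the alternating forms whose contractions with $\ker(\d q)_p$ vanish. As $g$ acts invertibly, the first claim follows. For the second, suppose first that $F=\eta\circ q$, with $\eta$ a local section of $W_{n-1}$. Since $q\circ\Phi^\eps=q$,
\[
\big((\Phi^\eps)^*\widehat F\big)_p=(\gamma_\eps g)\cdot(q^*\eta)_p=\gamma_\eps\cdot\widehat F_p ,
\]
so $\Lie_\al\widehat F=0$ by \eqref{eq:Lie}. In general, $F$ is locally a combination of such sections with smooth functions as coefficients, and the product rule gives the formula.

(b) By (a), the form is $\widehat F$ with $F$ constant on the fibers of $q$. Since $F\circ j=j^*\widehat F=0$, we get $F=0$.
\end{proof}

\subsection{From multiplicative forms to differential equations}

\begin{prop}\label{prop:system}
\leavevmode
\begin{enumerate}
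\item[(a)] If $\theta$ is multiplicative, then $u^*\theta=0$, the form $\theta$ solves \eqref{eq:system} for the pair $(D_\theta,l_\theta)$, and this pair is a Spencer operator.
\item[(b)] Let $\G$ be $s$-connected. For a given pair $(D,l)$, the system \eqref{eq:system} has at most one solution $\theta$ on $\G$ with $u^*\theta=0$. Such a solution is multiplicative, and $(D_\theta,l_\theta)=(D,l)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be any $k$-form on $\G$, and take $n=2$. The term $g\cdot\pr_2^*\theta$ of $\delta\theta$ equals $\widehat{\theta\circ q}$, so $i_\al$ and $\Lie_\al$ kill it by Lemma \ref{lemma:basic}(a). Hence, by \eqref{eq:natural},
\begin{equation}\label{eq:delta1}
i_\al\delta\theta=(m^*-\pr_1^*)\,i_\al\theta,\qquad
\Lie_\al\delta\theta=(m^*-\pr_1^*)\,\Lie_\al\theta .
\end{equation}
From $m\circ j=\pr_2\circ j=\mathrm{Id}$ and $\pr_1\circ j=u\circ t$ we also get
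\begin{equation}\label{eq:delta2}
j^*\delta\theta=-t^*u^*\theta,\qquad j^*(m^*-\pr_1^*)=\mathrm{Id}-t^*u^* .
\end{equation}
Note that $t^*$ is injective, since $u^*t^*=\mathrm{Id}$.

(a) Suppose $\delta\theta=0$. Then $u^*\theta=0$ by \eqref{eq:delta2}. Applying $j^*$ to \eqref{eq:delta1} gives
\[
i_\al\theta=t^*u^*i_\al\theta=t^*l_\theta(\al),\qquad
\Lie_\al\theta=t^*u^*\Lie_\al\theta=t^*D_\theta(\al).
\]
Now apply \eqref{C1}--\eqref{C4} to $\theta$ and substitute these two formulas. By \eqref{eq:natural}, the results are the pull-backs by $t$ of \eqref{S1}--\eqref{S4}, in the same order.

(b) The difference of two solutions vanishes by Lemma \ref{lemma:basic}(b) with $n=1$. Let $\theta$ be a solution. Since $t\circ m=t\circ\pr_1$, both right-hand sides in \eqref{eq:delta1} vanish, and $j^*\delta\theta=0$ by \eqref{eq:delta2}. Lemma \ref{lemma:basic}(b) with $n=2$ gives $\delta\theta=0$. Applying $u^*$ to \eqref{eq:system} gives $(D_\theta,l_\theta)=(D,l)$.
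\end{proof}

\subsection{From Spencer operators to local solutions}

From now on $n=1$. A \emph{box} is an open subset $B\subset\G$ with a diffeomorphism $B\cong U\times\Rr^r$, where $U\subset M$ is open, under which $s$ becomes the projection to $U$. Boxes cover $\G$ because $s$ is a submersion. We write $y^1,\dots,y^r$ for the coordinates on $\Rr^r$ and $\partial_\mu=\partial/\partial y^\mu$.

\begin{prop}\label{prop:local}
If $(D,l)$ is a Spencer operator, then \eqref{eq:system} has a solution on every box $B$.
\end{prop}

We begin with the algebraic equation.

\begin{lemma}\label{lemma:koszul}
There is a $k$-form $\theta_0$ on $B$ with $i_\al\theta_0=t^*l(\al)$ for all $\al\in\Gamma(A)$.
\end{lemma}

\begin{proof}
Since $l$ is a bundle map, $\lambda(\al^r)=t^*l(\al)$ defines a bundle map $\lambda$ on $\ker(\d s)$. Put $\lambda_\mu=\lambda(\partial_\mu)$. We need $i_{\partial_\nu}\theta_0=\lambda_\nu$ for all $\nu$. By \eqref{S4} we have $i_{\partial_\nu}\lambda_\mu=-i_{\partial_\mu}\lambda_\nu$. Hence $\sigma=\sum_\mu\d y^\mu\wedge\lambda_\mu$ satisfies
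\[
i_{\partial_\nu}\sigma=\lambda_\nu+\sum_\mu\d y^\mu\wedge i_{\partial_\mu}\lambda_\nu .
\]
For a form $\xi$ on $U\times\Rr^r$, let $\xi^{(N)}$ be its component of degree $N$ in the $\d y^\mu$. The operator $\sum_\mu\d y^\mu\wedge i_{\partial_\mu}$ multiplies this component by $N$. Thus $i_{\partial_\nu}\sigma^{(N)}=N\lambda_\nu^{(N-1)}$, and we can take $\theta_0=\sum_{N=1}^k\sigma^{(N)}/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Consider the error in the second equation,
\[
R(\al)=t^*D(\al)-\Lie_\al\theta_0 .
\]
For $i=1,2,3$, pull back (S$i$) by $t$ and subtract (C$i$) applied to $\theta_0$. Using \eqref{eq:natural} and Lemma \ref{lemma:koszul}, we obtain, respectively,
\begin{align*}
R(f\al)&=(t^*f)\,R(\al),\\
R([\al,\be])&=\Lie_\al R(\be)-\Lie_\be R(\al),\\
0&=i_\be R(\al).
\end{align*}
By the third identity and Lemma \ref{lemma:basic}(a), $R(\al)=\widehat{K_\al}$ for a unique section $K_\al$ of $s^*W_0$ over $B$. By the first, $K_\al(g)$ depends only on $\al_{t(g)}$, or equivalently on $\al^r_g$. So $K_\al=\kappa(\al^r)$ for a smooth bundle map $\kappa:\ker(\d s)\to s^*W_0$ over $B$. By Lemma \ref{lemma:basic}(a), the second identity becomes
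\[
\kappa([\al^r,\be^r])=\al^r\big(\kappa(\be^r)\big)-\be^r\big(\kappa(\al^r)\big).
\]
This says that, on each fiber $\{x\}\times\Rr^r$, $\kappa$ is a closed $1$-form with values in the vector space $(W_0)_x$. By the Poincar\'e lemma, the smooth section
\[
F(x,y)=\int_0^1\sum_\mu y^\mu\,\kappa_{(x,\eps y)}(\partial_\mu)\,\d\eps
\]
satisfies $\al^r(F)=\kappa(\al^r)$. Therefore $i_\al\widehat F=0$ and $\Lie_\al\widehat F=R(\al)$, so $\theta_0+\widehat F$ solves \eqref{eq:system}.
\end{proof}

\subsection{Using source-simple connectedness}

\begin{prop}\label{prop:global}
If $\G$ is $s$-simply connected and $(D,l)$ is a Spencer operator, then \eqref{eq:system} has a solution $\theta$ on $\G$ with $u^*\theta=0$.
\end{prop}

\begin{proof}
Cover $\G$ by boxes $B_a\cong U_a\times\Rr^r$ and choose a solution $\theta_a$ on each. By Lemma \ref{lemma:basic}(a), on $B_a\cap B_b$ we have $\theta_a-\theta_b=\widehat{c_{ab}}$, where $c_{ab}$ is a smooth section of $s^*W_0$ that is locally constant along the $s$-fibers. On triple overlaps, $c_{ab}+c_{bb'}=c_{ab'}$.

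\emph{Gluing along one fiber.} Fix $x\in M$ and give $(W_0)_x$ the discrete topology. The connected open sets $S_a=B_a\cap s^{-1}(x)$, for $x\in U_a$, cover $s^{-1}(x)$. Glue the products $S_a\times(W_0)_x$ by identifying $(g,w)$ in the $a$-th with $(g,w+c_{ab}(g))$ in the $b$-th. The result is a covering space of $s^{-1}(x)$, and it has a section because $s^{-1}(x)$ is simply connected. In other words, there are vectors $c_a(x)\in(W_0)_x$ such that
\begin{equation}\label{eq:glue}
c_b(x)-c_a(x)=c_{ab}(g)\qquad\text{for all }g\in S_a\cap S_b .
\end{equation}
Do this for every $x$. By \eqref{eq:glue}, the formulas
\begin{equation}\label{eq:theta}
\theta=\theta_a+\widehat{c_a\circ s}\qquad\text{on }B_a
\end{equation}
agree pointwise on overlaps. If $1_x\in B_a$, then $(u^*\theta)_x=(u^*\theta_a)_x+c_a(x)$. For each $x$, we add one common vector to all the $c_a(x)$ so that $(u^*\theta)_x=0$. This preserves \eqref{eq:glue}.

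\emph{Smoothness.} Fix $x$ again. If $1_x\in B_a$, then $c_a=-u^*\theta_a$ near $x$, so $c_a$ is smooth near $x$. If $S_a$ meets $S_b$, choose a smooth section $\tau$ of $s$, defined near $x$, with values in $B_a\cap B_b$. By \eqref{eq:glue}, $c_b-c_a=c_{ab}\circ\tau$ is smooth near $x$. Since $s^{-1}(x)$ is connected, every $S_b$ is joined to a set containing $1_x$ by a finite chain of overlapping sets $S_a$. Hence $c_b$ is smooth near $x$ whenever $x\in U_b$.

So $\theta$ is smooth. By Lemma \ref{lemma:basic}(a), the last term of \eqref{eq:theta} is killed by all $i_\al$ and $\Lie_\al$. Hence $\theta$ solves \eqref{eq:system}.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
By Proposition \ref{prop:system}(a), a multiplicative form $\theta$ gives a Spencer operator $(D_\theta,l_\theta)$, solves the corresponding system, and satisfies $u^*\theta=0$. Let $\G$ be $s$-simply connected. The uniqueness in Proposition \ref{prop:system}(b) shows that $\theta\mapsto(D_\theta,l_\theta)$ is injective. Given a Spencer operator $(D,l)$, Proposition \ref{prop:global} provides a solution $\theta$ with $u^*\theta=0$. By Proposition \ref{prop:system}(b), it is multiplicative and its Spencer operator is $(D,l)$.
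\end{proof}

\begin{remark}
Simple connectedness was used only to find a section of the covering in Proposition \ref{prop:global}. When $s^{-1}(x)$ is connected, the monodromy of this covering is a homomorphism $\pi_1(s^{-1}(x))\to\wedge^kT^*_xM\otimes E_x$. The same proof therefore gives the bijection whenever the $s$-fibers are connected and $H^1(s^{-1}(x);\Rr)=0$ for all $x$.
\end{remark}

\end{document}
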